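\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\sR}{{\mathsf R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Packing cyclic triangles in regular tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yuster conjectured that every regular tournament on $n$ vertices contains $(1/9-o(1))n^2$ arc--disjoint cyclic triangles. We prove this for vertex--transitive tournaments and for tournaments with few directed $4$--cycles. For arbitrary regular tournaments we do not reach the conjectured constant, but we raise the known lower bound from $1/11.43$ to $5/48=1/9.6$.
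\end{abstract}

\maketitle

\section{Introduction}

A tournament is regular if all its vertices have the same outdegree. Regular tournaments have the largest possible number of cyclic triangles, and this number depends only on the number $n$ of vertices, see e.g.\ \cite{Moon}. The way in which the triangles overlap does depend on the tournament. In a random--like tournament almost every arc lies in about $n/4$ cyclic triangles, whereas in other regular tournaments this count takes every value from $1$ to $(n-1)/2$. It is therefore natural to ask how many \emph{arc--disjoint} cyclic triangles a regular tournament must contain.

This question was raised by Yuster \cite{Yuster}, who showed that the answer lies asymptotically between $n^2/11.5$ and $n^2/9$, and conjectured that the upper bound is correct. In other words, it should always be possible to cover $2/3-o(1)$ of the arcs by arc--disjoint cyclic triangles. Akaria and Yuster \cite{AkariaYuster} improved the lower bound to $n^2/11.43$, or about $52.5\%$ of the arcs, and also treated almost regular tournaments. The conjecture was later restated by Gruslys and Letzter \cite{GruslysLetzter}. To our knowledge the bound in \cite{AkariaYuster} has not been improved since.

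Our main aim is to show that every regular tournament contains $(5/48-o(1))n^2$ arc--disjoint cyclic triangles. These cover $5/8-o(1)$ of the arcs, which is $15/16$ of the conjectured amount. We also prove the conjecture itself for two classes of tournaments. The first consists of the vertex--transitive tournaments. Here we show more precisely that the so--called carousel minimises the fractional packing number, for every odd $n$. The second consists of the regular tournaments with at most $15n^4/896$ directed $4$--cycles. We stress that the conjecture for general regular tournaments remains open.

As in \cite{Yuster,AkariaYuster}, we pass to the fractional version of the problem. Those papers construct a fractional packing, whereas we bound the weight of an arbitrary fractional cover. Such a cover can only be light if it uses arcs that lie in many cyclic triangles. In a regular tournament, no three vertices span three arcs that each lie in more than $n/3$ cyclic triangles. This fact allows us to estimate the contribution of such arcs one vertex at a time.

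Section 2 recalls what we need about fractional packings, and Section 3 collects some elementary facts about tournaments. In Section 4 we prove the main inequality, which holds in every tournament, and in Section 5 we deduce the general lower bound. Sections 6 and 7 treat vertex--transitive tournaments and tournaments with few $4$--cycles, respectively. Section 6 relies on an isoperimetric inequality that goes back to Mader \cite{Mader} and Hamidoune \cite{Hamidoune}.

\section{Preliminaries}

An \emph{oriented graph} is a finite directed graph with no loops and at most one arc between any two vertices. It is a \emph{tournament} if there is exactly one arc between any two vertices. Throughout, $T=(V,E)$ is a tournament on $n\geq 3$ vertices. We write $xy$ for the arc with tail $x$ and head $y$, and $N^+(x)$ for the set of outneighbours of $x$. We put
\[
 \delta(x)=|N^+(x)|-\frac{n-1}{2},\qquad \Delta=\max_{x\in V}|\delta(x)|,
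\]
so that $T$ is \emph{regular} if and only if $\Delta=0$. For a real number $s$ we write $s_+=\max\{s,0\}$.

A \emph{cyclic triangle} is a set of arcs of the form $\{xy,yz,zx\}$. A \emph{transitive triple} is an ordered triple $(x,y,z)$ with $xy,yz,xz\in E$. Any three vertices either span a cyclic triangle or form a transitive triple in exactly one order. Let $t(T)$ be the number of cyclic triangles in $T$, and let $\nu(T)$ be the largest number of pairwise arc--disjoint ones.

\begin{definition}
A \emph{fractional cover} of $T$ is a function $w:E\to[0,1]$ such that $w(e)+w(f)+w(g)\geq 1$ for every cyclic triangle $\{e,f,g\}$. Its \emph{weight} is $|w|=\sum_{e\in E}w(e)$. We denote by $\nu^*(T)$ the minimum weight of a fractional cover.
\end{definition}

Allowing values above $1$ would not change the minimum. By linear programming duality, $\nu^*(T)$ is therefore the \emph{fractional packing number}, i.e.\ the largest total weight that can be put on the cyclic triangles so that those through any given arc have total weight at most $1$. In particular $\nu(T)\leq\nu^*(T)$. An approximate converse was proved for undirected graphs by Haxell and R\"odl \cite{HaxellRodl} and for directed graphs by Nutov and Yuster \cite{NutovYuster}. We need the following special case.

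\begin{theorem}[\cite{NutovYuster}]\label{thm:NY}
For every $\varepsilon>0$ there is an $n_0$ such that every tournament $T$ on $n\geq n_0$ vertices satisfies $\nu(T)\geq \nu^*(T)-\varepsilon n^2$.
\end{theorem}

It thus suffices to bound the weight of fractional covers from below.

\section{Cyclic triangles and outneighbourhoods}

The facts in this section are elementary. The first is the classical formula for the number of cyclic triangles.

\begin{lemma}[\cite{Moon}]\label{lem:count}
Every tournament satisfies
\[
 t(T)=\binom n3-\sum_{x\in V}\binom{|N^+(x)|}{2}=\frac{n^3-n}{24}-\frac12\sum_{x\in V}\delta(x)^2 .
\]
\end{lemma}

We attach three numbers to each arc.

\begin{definition}
Let $e=xy$ be an arc. We denote by $c(e)$ the number of cyclic triangles containing $e$, and by $\sigma(e)$ the number of vertices that are common outneighbours or common inneighbours of $x$ and $y$. The \emph{length} of $e$ is
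\[
 \rho(e)=\tfrac12\,\bigl|N^+(x)\mathbin{\triangle} N^+(y)\bigr|,
\]
where $\triangle$ denotes symmetric difference.
\end{definition}

\begin{lemma}\label{lem:arc}
The following statements hold in any tournament.
\begin{enumerate}[(i)]
 \item $2\rho(e)+\sigma(e)=n-1$ for every arc $e$. \label{arc1}
 \item $c(e)=\rho(e)+\frac12(\delta(y)-\delta(x))$ for every arc $e=xy$. In particular $c(e)\leq\rho(e)+\Delta$. \label{arc2}
 \item The three arcs spanned by any three vertices have total length at most $n$. \label{arc3}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e=xy$. The vertices outside $N^+(x)\mathbin{\triangle}N^+(y)$ are the common outneighbours, the common inneighbours and $x$ itself. This gives \ref{arc1}.

We have $c(e)=|N^+(y)\setminus N^+(x)|$. This number and $|N^+(x)\setminus N^+(y)|$ have sum $2\rho(e)$ and difference $\delta(y)-\delta(x)$, which gives \ref{arc2}.

Finally, given three subsets of $V$, each vertex lies in either none or two of their three pairwise symmetric differences. This gives \ref{arc3}.
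\end{proof}

The upper bound $n^2/9$ is due to Yuster \cite{Yuster}. We include a short derivation, since the example reappears in Section \ref{sec:vt}.

\begin{example}\label{ex:carousel}
Let $n=2d+1$. The \emph{carousel} $\sR_n$ has vertex set $\mathbb Z/n\mathbb Z$, with an arc from $x$ to $x+a$ for each $a=1,\dots,d$. This arc has length $a$. The lengths in a cyclic triangle add up to a positive multiple of $n$ which is less than $2n$, hence to $n$. Therefore $w(e)=(2\rho(e)/n-1/3)_+$ is a fractional cover, and by convexity
\[
 \nu^*(\sR_n)\leq n\sum_{a=1}^{d}\Bigl(\frac{2a}{n}-\frac13\Bigr)_+\leq n\int_0^{n/2}\Bigl(\frac{2s}{n}-\frac13\Bigr)_+ds=\frac{n^2}{9}.
\]
\end{example}

\section{Long arcs}\label{sec:long}

In this section $T$ is an arbitrary tournament and $w:E\to[0,1]$ is an arbitrary function. We shall bound the total amount, weighted by $w$, by which the lengths of the arcs exceed $n/3$. This is done in two steps, both of which estimate a certain sum over pairs of arcs. We first bound this sum from above by counting triples of vertices, and then from below by looking at one vertex at a time.

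\begin{definition}
An arc $e$ is \emph{long} if $\rho(e)>n/3$. Let $L$ be the set of long arcs, let $\cP$ be the set of unordered pairs of distinct long arcs with a common vertex, and let $\cC\subseteq\cP$ consist of the pairs that are contained in a cyclic triangle. For $\{e,f\}\in\cP$, define
\[
 m(e,f)=\begin{cases}
 \min\{w(e),w(f)\} & \text{if $e,f$ have a common tail or a common head,}\\
 (w(e)+w(f)-1)_+ & \text{if $e,f$ form a directed path.}
 \end{cases}
\]
\end{definition}

Note that $0\leq m(e,f)\leq\min\{w(e),w(f)\}$ in both cases, and that the second case applies to every pair in $\cC$.

\begin{lemma}\label{lem:triples}
We have
\[
 \sum_{\{e,f\}\in\cP\setminus\cC}m(e,f)\leq\sum_{e\in L}\sigma(e)w(e).
\]
\end{lemma}

\begin{proof}
Let $w_L$ be equal to $w$ on $L$ and to $0$ elsewhere. A vertex $z$ is a common outneighbour of the ends of an arc $xy$ if and only if $(x,y,z)$ is a transitive triple. Similarly, a vertex $x$ is a common inneighbour of the ends of an arc $yz$ if and only if $(x,y,z)$ is a transitive triple. Hence
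\begin{equation}\label{eq:sigma}
 \sum_{e\in L}\sigma(e)w(e)=\sum_{(x,y,z)}\bigl(w_L(xy)+w_L(yz)\bigr),
\end{equation}
where the last sum ranges over all transitive triples.

The three vertices of a pair $\{e,f\}\in\cP\setminus\cC$ form a transitive triple $(x,y,z)$. At least one of $e,f$ belongs to $\{xy,yz\}$, so the corresponding term of \eqref{eq:sigma} is at least $\min\{w(e),w(f)\}\geq m(e,f)$. By Lemma \ref{lem:arc}\ref{arc3}, three vertices span at most two long arcs. Distinct pairs therefore correspond to distinct terms, and the lemma follows since all terms are non--negative.
\end{proof}

The next proof explains the definition of $m$: it is the probability that two arcs both belong to a suitable random set.

\begin{lemma}\label{lem:vertex}
We have
\[
 \sum_{\{e,f\}\in\cP}m(e,f)\geq\Bigl(\frac n3-1\Bigr)\sum_{e\in L}w(e)-\frac{n^3}{72}.
\]
\end{lemma}

\begin{proof}
Fix a vertex $v$, and let $L_v$ be the set of long arcs incident with $v$. Let $U$ be uniformly distributed on $[0,1]$. Let $S$ consist of the arcs $e\in L_v$ with tail $v$ for which $U<w(e)$, together with the arcs $e\in L_v$ with head $v$ for which $U>1-w(e)$. Then
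\[
 \mathbb P[e\in S]=w(e)\qquad\text{and}\qquad\mathbb P[e\in S,\ f\in S]=m(e,f)
\]
for all distinct $e,f\in L_v$. For any integer $k\geq0$,
\[
 \binom k2-\Bigl(\frac n6-\frac12\Bigr)k+\frac{n^2}{72}=\frac12\Bigl(k-\frac n6\Bigr)^2\geq0 .
\]
Putting $k=|S|$ and taking expectations, we obtain
\[
 \sum_{\{e,f\}\subseteq L_v}m(e,f)\geq\Bigl(\frac n6-\frac12\Bigr)\sum_{e\in L_v}w(e)-\frac{n^2}{72}.
\]
Now sum over $v\in V$. Each long arc lies in two of the sets $L_v$, and each pair in $\cP$ is contained in exactly one of them.
\end{proof}

Combining the two lemmas gives the main inequality.

\begin{theorem}\label{thm:long}
For any tournament $T$ and any $w:E\to[0,1]$,
\[
 \sum_{e\in L}\Bigl(\rho(e)-\frac n3\Bigr)w(e)\leq\frac{n^3}{144}+\frac12\sum_{\{e,f\}\in\cC}m(e,f).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:arc}\ref{arc1}, followed by Lemmas \ref{lem:triples} and \ref{lem:vertex},
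\begin{align*}
 2\sum_{e\in L}\Bigl(\rho(e)-\frac n3\Bigr)w(e)
 &=\Bigl(\frac n3-1\Bigr)\sum_{e\in L}w(e)-\sum_{e\in L}\sigma(e)w(e)\\
 &\leq\frac{n^3}{72}+\sum_{\{e,f\}\in\cP}m(e,f)-\sum_{\{e,f\}\in\cP\setminus\cC}m(e,f).\qedhere
\end{align*}
\end{proof}

\section{Packings in regular tournaments}

We now apply Theorem \ref{thm:long} to fractional covers, keeping the notation of the previous section. The sum over $\cC$ does no harm, since a triangle that contributes to it is covered with at least that much to spare.

\begin{lemma}\label{lem:spare}
If $w$ is a fractional cover of $T$, then
\[
 t(T)+\sum_{\{e,f\}\in\cC}m(e,f)\leq\sum_{e\in E}c(e)w(e).
\]
\end{lemma}

\begin{proof}
The right hand side is the sum of $w(e)+w(f)+w(g)$ over all cyclic triangles $\{e,f,g\}$. Each pair in $\cC$ lies in exactly one cyclic triangle. By Lemma \ref{lem:arc}\ref{arc3}, each cyclic triangle contains at most one pair in $\cC$. A triangle that contains no such pair contributes at least $1$. A triangle that contains $\{e,f\}\in\cC$ contributes at least
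\[
 \max\{1,w(e)+w(f)\}=1+m(e,f).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Every tournament $T$ on $n$ vertices satisfies
\[
 \nu^*(T)\geq\frac{n}{n+3\Delta}\cdot\frac{5n^2-6-72\Delta^2}{48}.
\]
In particular, $\nu^*(T)\geq(5n^2-6)/48$ if $T$ is regular.
\end{theorem}

\begin{proof}
Let $w$ be a fractional cover, and put $M=\sum_{\{e,f\}\in\cC}m(e,f)\geq0$. Arcs outside $L$ have length at most $n/3$. Hence Lemma \ref{lem:spare}, Lemma \ref{lem:arc}\ref{arc2} and Theorem \ref{thm:long} give
\begin{align*}
 t(T)+M&\leq\sum_{e\in E}(\rho(e)+\Delta)w(e)\\
 &\leq\Bigl(\frac n3+\Delta\Bigr)|w|+\sum_{e\in L}\Bigl(\rho(e)-\frac n3\Bigr)w(e)\\
 &\leq\Bigl(\frac n3+\Delta\Bigr)|w|+\frac{n^3}{144}+\frac M2 .
\end{align*}
By Lemma \ref{lem:count} it follows that
\[
 \frac{n+3\Delta}{3}\,|w|\geq\frac{n^3-n}{24}-\frac{n\Delta^2}{2}-\frac{n^3}{144}=\frac{n(5n^2-6-72\Delta^2)}{144}.\qedhere
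\]
\end{proof}

Together with Theorem \ref{thm:NY}, this gives our main result.

\begin{corollary}\label{cor:main}
Every regular tournament on $n$ vertices contains at least $(5/48-o(1))n^2$ arc--disjoint cyclic triangles. The same holds for tournaments with $\Delta=o(n)$.
\end{corollary}

\begin{remark}
The constant $1/144$ in Theorem \ref{thm:long} cannot be lowered. Indeed, take $T=\sR_n$ and $w\equiv1/2$. Then the sum over $\cC$ vanishes, while the left hand side equals $\frac n2\sum_{a=1}^{d}(a-n/3)_+=n^3/144+O(n^2)$.
\end{remark}

\section{Vertex--transitive tournaments}\label{sec:vt}

An oriented graph is \emph{vertex--transitive} if its automorphism group acts transitively on its vertices. Vertex--transitive tournaments are regular. In this section we turn an optimal fractional cover of such a tournament into a fractional cover of the carousel, by sorting the weights at a vertex.

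For a set $F$ of vertices in an oriented graph, let $\partial F$ be the set of vertices outside $F$ that have an inneighbour in $F$. We say that $F$ is \emph{$x$--admissible} if it contains $x$ but no inneighbour of $x$. The following extension of the Scherk--Kemperman theorem is known. It follows from a theorem of Mader \cite{Mader} on openly disjoint cycles, and was proved by the isoperimetric method by Hamidoune \cite{Hamidoune}. For completeness we include a proof along Hamidoune's lines.

\begin{lemma}[\cite{Mader,Hamidoune}]\label{lem:iso}
Let $D$ be a vertex--transitive oriented graph with outdegree $r$. Then $|\partial F|\geq r$ for every vertex $x$ and every $x$--admissible set $F$.
\end{lemma}

\begin{proof}
The map $F\mapsto F\cup\partial F$ preserves unions and inclusions, so
\begin{equation}\label{eq:submodular}
 |\partial(F\cup G)|+|\partial(F\cap G)|\leq|\partial F|+|\partial G|
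\end{equation}
for all sets $F,G$. Let $\mu$ be the minimum of $|\partial F|$ over all $x$--admissible sets, and note that $\mu$ does not depend on $x$. Unions and intersections of $x$--admissible sets are $x$--admissible. By \eqref{eq:submodular}, the intersection $K_x$ of all $x$--admissible sets attaining the minimum therefore attains it as well. Any automorphism taking $x$ to $y$ takes $K_x$ to $K_y$. In particular, all the sets $K_x$ have the same size.

We claim that $x\in\partial K_y$ for every $y\in N^+(x)\cap K_x$. Since $x$ is an inneighbour of $y$, we have $x\notin K_y$. Suppose that also $x\notin\partial K_y$. Then $K_y$ contains no inneighbour of $x$, so $K_x\cup K_y$ is $x$--admissible, and \eqref{eq:submodular} gives $|\partial(K_x\cap K_y)|\leq\mu$. But $K_x\cap K_y$ is $y$--admissible, so it contains $K_y$. Thus $K_y\subseteq K_x\setminus\{x\}$, contradicting $|K_y|=|K_x|$. This proves the claim.

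In any binary relation that is invariant under a transitive group on a finite set, each element has as many predecessors as successors. We use this twice. First, there are exactly $|\partial K_x|=\mu$ vertices $y$ with $x\in\partial K_y$. Second, there are exactly $|N^+(x)\setminus K_x|$ inneighbours $y$ of $x$ with $x\notin K_y$, and each of them satisfies $x\in\partial K_y$. These inneighbours are distinct from the outneighbours in the claim, so
\[
 \mu\geq|N^+(x)\cap K_x|+|N^+(x)\setminus K_x|=r.\qedhere
\]
\end{proof}

Now let $T$ be a vertex--transitive tournament on $n=2d+1$ vertices. By averaging over the automorphism group, we find a fractional cover $w$ of weight $\nu^*(T)$ that is invariant under all automorphisms. Let $w_1\leq\dots\leq w_d$ be its values on the arcs leaving a vertex. These do not depend on the vertex, so
\begin{equation}\label{eq:sorted}
 \nu^*(T)=n(w_1+\dots+w_d).
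\end{equation}

\begin{lemma}\label{lem:sorted}
If $i,j,k\in\{1,\dots,d\}$ and $i+j+k\geq n$, then $w_i+w_j+w_k\geq1$.
\end{lemma}

\begin{proof}
For $1\leq a\leq d$, let $D_a$ be the oriented graph on $V$ formed by the arcs $e$ with $w(e)\leq w_a$. It is vertex--transitive, and all its outdegrees and indegrees are at least $a$.

Fix $x\in V$, and let $F$ consist of $x$ and its outneighbours in $D_i$. Then $|F|\geq i+1$, and $F$ contains no inneighbour of $x$ in $T$. Let $A$ be the set $\partial F$ computed in $D_j$, so that $|A|\geq j$ by Lemma \ref{lem:iso}. Let $B$ be the set of inneighbours of $x$ in $D_k$, so that $|B|\geq k$. Both $A$ and $B$ are disjoint from $F$, and $|F|+|A|+|B|>n$. Hence there is a vertex $z\in A\cap B$.

Choose $y\in F$ such that $yz$ is an arc of $D_j$. We have $y\neq x$, since $zx$ is an arc of $T$. Thus $\{xy,yz,zx\}$ is a cyclic triangle whose arcs lie in $D_i$, $D_j$ and $D_k$, respectively, and
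\[
 1\leq w(xy)+w(yz)+w(zx)\leq w_i+w_j+w_k.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:vt}
Let $T$ be a vertex--transitive tournament on $n$ vertices. Then the following statements hold.
\begin{enumerate}[(i)]
 \item $\nu^*(T)\geq\nu^*(\sR_n)$. \label{vt1}
 \item $\nu^*(T)\geq n(n-5)/9$. \label{vt2}
 \item $\nu(T)\geq(1/9-o(1))n^2$. \label{vt3}
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{vt1}. Give each arc of length $a$ in $\sR_n$ the value $w_a$. The lengths in a cyclic triangle of $\sR_n$ add up to $n$, so this is a fractional cover by Lemma \ref{lem:sorted}. Its weight is $\nu^*(T)$ by \eqref{eq:sorted}.

\ref{vt2}. Let $p=\lfloor d/3\rfloor\geq(n-5)/6$, and consider the $2p$ triples
\[
 (d-2p+1+s,\ d-p+1+s,\ d-2s-r),\qquad 0\leq s\leq p-1,\quad r\in\{0,1\}.
\]
Each of them has sum at least $3d-3p+1\geq n$. Every index from $d-2p+1$ to $d$ occurs twice among the first two coordinates and once as the third coordinate, and no other index occurs. Summing Lemma \ref{lem:sorted} over these triples gives $3(w_1+\dots+w_d)\geq2p$. Now use \eqref{eq:sorted}.

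\ref{vt3}. This follows from \ref{vt2} and Theorem \ref{thm:NY}.
\end{proof}

Since $\sR_n$ is vertex--transitive, Example \ref{ex:carousel} shows that the constant $1/9$ in Theorem \ref{thm:vt} is best possible.

\section{Tournaments with few $4$--cycles}

Finally we consider regular tournaments in which the numbers $c(e)$ are not too spread out. Their variance is determined by the number $q(T)$ of directed cycles of length $4$.

\begin{lemma}\label{lem:four}
If $T$ is regular, then
\[
 \sum_{e\in E}c(e)=\frac{n^3-n}{8}\qquad\text{and}\qquad\sum_{e\in E}c(e)(c(e)-1)=2q(T).
\]
\end{lemma}

\begin{proof}
The first sum equals $3t(T)$, so Lemma \ref{lem:count} applies. For the second, let $e=xy$. There are $c(e)$ directed paths of length two from $y$ to $x$. By regularity there are $|N^+(x)\setminus N^+(y)|-1=c(e)-1$ such paths from $x$ to $y$. Hence $x$ and $y$ are opposite vertices in exactly $c(e)(c(e)-1)$ directed $4$--cycles, and each $4$--cycle has two pairs of opposite vertices.
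\end{proof}

By the Cauchy--Schwarz inequality, every regular tournament has at least $(1/64-o(1))n^4$ directed $4$--cycles. The next theorem shows that a counterexample to Yuster's conjecture must exceed this by a factor of at least $15/14$.

\begin{theorem}\label{thm:four}
Let $T$ be a regular tournament on $n$ vertices with $q(T)\leq15n^4/896$. Then $\nu^*(T)\geq n^2/9-O(n)$, and hence $\nu(T)\geq(1/9-o(1))n^2$.
\end{theorem}

\begin{proof}
Put $\alpha=3n/14$ and $\theta=33n/112$, so that $4(\theta-\alpha)=9n/28$. By Lemma \ref{lem:four},
\[
 \sum_{e\in E}(c(e)-\alpha)^2\leq\Bigl(\frac{15}{448}-\frac{3}{56}+\frac{9}{392}\Bigr)n^4+O(n^3)=\frac{9n^4}{3136}+O(n^3).
\]
For every real $s$ we have $(s-\alpha)^2-4(\theta-\alpha)(s-\theta)=(s+\alpha-2\theta)^2\geq0$, and therefore $(s-\theta)_+\leq\frac{28}{9n}(s-\alpha)^2$. For any fractional cover $w$, Lemma \ref{lem:spare} and the bound $w\leq 1$ now give
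\[
 t(T)\leq\sum_{e\in E}c(e)w(e)\leq\theta|w|+\sum_{e\in E}(c(e)-\theta)_+\leq\theta|w|+\frac{n^3}{112}+O(n^2).
\]
Since $t(T)=(n^3-n)/24$, we conclude that
\[
 |w|\geq\frac{112}{33}\Bigl(\frac1{24}-\frac1{112}\Bigr)n^2-O(n)=\frac{n^2}{9}-O(n).
\]
The last statement follows from Theorem \ref{thm:NY}.
\end{proof}

\end{document}
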